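# A short proof that braid groups on at most seven strands are CAT(0)

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof that the diagonal link of the noncrossing partition lattice $NC_n$ is CAT(1) for $n\le 7$. This recovers the theorem of Haettel, Kielak and Schwer for $n\le 6$, and that of Jeong for $n=7$. The proof combines two elementary uniqueness criteria for geodesics with a pigeonhole argument in a $2n$-gon. It uses no buildings, no loop shrinking and no classification of faces.

## 1. Introduction

Let $NC_n$ be the lattice of noncrossing partitions of the cyclically ordered set $\mathbb Z/n$. Let $|NC_n|$ be its orthoscheme complex: the order complex in which each maximal chain is metrized as the Euclidean simplex with vertices $0,\ e_1,\ e_1+e_2,\ \dots,\ e_1+\dots+e_{n-1}$. The *diagonal link* $X_n$ is the link of the edge joining the minimum to the maximum.

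**Theorem.** *For $2\le n\le 7$, the link $X_n$ is CAT(1), the complex $|NC_n|$ is CAT(0), and the $n$-strand braid group is CAT(0).*

**Previous results.** Brady and McCammond [BM] conjectured this for all $n$ and proved it for $n\le5$, using a computer for $n=5$.

Haettel, Kielak and Schwer [HKS] proved it for $n\le 6$. They embed $X_n$ in a spherical building, analyse apartments and convex hulls, and sort the faces at which a short geodesic loop could turn into twelve cases. They then apply Bowditch's theory of shrinkable loops.

Jeong [J] extended their method to $n=7$, with a verification in 39 cases. To my knowledge, $n\le7$ is still the best known range; see [P, §1.3].

**What is new.** The contribution of this paper is a simpler proof, which treats $4\le n\le 7$ at once. No new case of the conjecture is claimed.

Each point of the cone $C_n=\mathbb R\times\operatorname{Cone}(X_n)$ determines a dissection of a $2n$-gon. Call a vertex of the polygon *free* if no diagonal of the dissection ends there. We prove three statements.

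1. If $C_{n-1}$ is CAT(0), then two points of $C_n$ with a common free vertex are joined by only one geodesic. This follows by comparing deletion with contraction (Lemma 1).
2. Two geodesics with the same endpoints coincide if only quadrilaterals and hexagons occur along them. This is a maximum principle (Lemma 4).
3. For $n\le7$, a dissection with a larger cell shares a free vertex with every other dissection (Lemma 5).

Together they exclude a short circle in $X_n$. The first replaces the loop shrinking of [HKS, J], the second replaces the building, and the third replaces both case lists.

**Credit.** The plan of comparing a special point of a short loop with the opposite point comes from [HKS]. So does the hypothesis of Lemma 1, in different language. Related product splittings appear in [DMW]. The description of $X_n$ by polygon dissections is due to McCammond [M]; we prove the version we need. The description of an ultrametric by a minimum spanning tree, used in Lemma 4, is classical [GR].

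**Quoted results.** Geodesics are length-minimizing paths of constant speed, possibly zero. Besides the basic properties of CAT(0) spaces and polyhedral complexes, we use only the following.

* **(F1)** A space is CAT(1) if and only if its Euclidean cone is CAT(0) [BH, II.3.14].
* **(F2)** A finite piecewise spherical complex whose vertex links are CAT(1) either is CAT(1) or contains an isometrically embedded circle of length less than $2\pi$ [BH, II.5.4].
* **(F3)** The components of a geodesic in a metric product are geodesics [BH, I.5.3].
* **(F4)** If $|NC_m|$ is CAT(0) for all $m\le n$, then the $n$-strand braid group is CAT(0) [BM, Proposition 8.3].

## 2. The cone of filtrations

The rank $\operatorname{rk}p$ of $p\in NC_n$ is $n$ minus its number of blocks. A *filtration* $x$ is a nondecreasing, right-continuous step function $s\mapsto x_s$ from $\mathbb R$ to $NC_n$ that equals the minimum for $s\ll0$ and the maximum for $s\gg0$. Its *heights* and *merging times* are
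$$h_k(x)=\min\{s:\operatorname{rk}x_s\ge k\}\qquad(1\le k\le n-1),$$
$$x(i,j)=\min\{s: i\text{ and }j\text{ lie in one block of }x_s\}\qquad(i\ne j).$$
The merging times determine $x$. They satisfy the ultrametric inequality
$$x(i,k)\le\max\{x(i,j),\,x(j,k)\}.$$

The filtrations with values in a given maximal chain $p_0<\dots<p_{n-1}$ form a *chamber*. The heights identify it with the Euclidean region
$$\{h_1\le\dots\le h_{n-1}\}\subset\mathbb R^{n-1}.$$
Let $C_n$ be the set of all filtrations, with the length metric obtained by gluing these finitely many chambers.

The part of a chamber where all heights lie in $[0,1]$ is the orthoscheme of its chain. The vertex $p_k$ is the point $(0,\dots,0,1,\dots,1)$ with $k$ zeros, and the diagonal edge lies on the line $h_1=\dots=h_{n-1}$. Splitting this line off every chamber gives
$$C_n=\mathbb R\times \operatorname{Cone}(X_n),\qquad X_n=\Big\{\textstyle\sum h_k=0,\ \sum h_k^2=1\Big\}.$$
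For example, $C_2=\mathbb R$, and $C_3$ consists of three half-planes glued along a line, so it is the product of $\mathbb R$ and a tripod. Both are CAT(0).

By (F1), $C_n$ is CAT(0) if and only if $X_n$ is CAT(1). Moreover, replacing each height by the nearest point of $[0,1]$ defines a 1-Lipschitz retraction $C_n\to|NC_n|$. So the geodesic space $|NC_n|$ embeds isometrically in $C_n$, and it is CAT(0) whenever $C_n$ is. In view of (F4), **it suffices to prove that $C_n$ is CAT(0) for $n\le7$.**

## 3. Deletion and contraction

Let $n\ge3$ and $j=i\pm1$. We say that *$i$ follows $j$ in $x$* if, in every $x_s$, the point $i$ is either a singleton or in the block of $j$.

**Lemma 1.** *Suppose that $C_{n-1}$ is CAT(0). If $i$ follows $j$ in both $x$ and $y$, then there is only one geodesic $[0,1]\to C_n$ from $x$ to $y$.*

*Proof.* For a filtration $z$, put
$$a(z)=\min_{k\neq i}z(i,k),\qquad b(z)=z(i,j).$$
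Then $i$ follows $j$ in $z$ exactly when $a(z)=b(z)$.

Let $z\setminus i$ be obtained by deleting $i$ from each $z_s$. Let $z/ij$ be obtained by first merging the blocks of $i$ and $j$ and then deleting $i$. Define
$$D,K:C_n\to\mathbb R\times C_{n-1},\qquad D(z)=(a(z),\,z\setminus i),\qquad K(z)=(b(z),\,z/ij).$$
In the other direction, define $S(r,w)\in C_n$ by adding $i$ to $w_s$ as a singleton when $s<r$, and to the block of $j$ when $s\ge r$. All these partitions are noncrossing because $i$ and $j$ are adjacent. From the definitions,
$$DS=KS=\mathrm{id},\qquad\text{and}\qquad SD(z)=z\ \text{ whenever } a(z)=b(z).$$

Deletion lowers $\operatorname{rk}z_s$ by one if $s\ge a(z)$, and preserves it otherwise. On a given chamber, $a$ is one fixed coordinate $h_k$. So $D$ maps this chamber into the product of $\mathbb R$ with a chamber, simply by moving the coordinate $h_k$ to the front. The same holds for $K$, with $b$ in place of $a$. Likewise, once we fix the chamber of $w$ and the position of $r$ among the heights of $w$, the map $S$ lands in one chamber and just inserts $r$ into the list of heights. Hence $D$, $K$ and $S$ are 1-Lipschitz.

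Write $x=S(\bar x)$ and $y=S(\bar y)$, and let $\gamma$ be a geodesic from $x$ to $y$. The paths $D\gamma$ and $K\gamma$ join $\bar x$ to $\bar y$ with speed at most $d(x,y)\le d(\bar x,\bar y)$. So both equal the unique geodesic $c$ from $\bar x$ to $\bar y$ in the CAT(0) space $\mathbb R\times C_{n-1}$. Comparing first coordinates gives $a=b$ along $\gamma$. Therefore $\gamma=SD\gamma=Sc$. ∎

## 4. Filtrations as dissections of a polygon

Let $P$ be a convex $2n$-gon with vertices $1,1',2,2',\dots,n,n'$ in counterclockwise order. Colour the vertices $i$ black and the vertices $i'$ white. A *diagonal* will always join a white vertex to a nonadjacent black vertex, and is directed from white to black.

A *dissection* is a set of diagonals that do not cross, though they may share ends. A vertex is *free* if none of them ends there. A dissection cuts $P$ into closed convex *cells*, whose vertices alternate in colour.

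Give a $2k$-gon the *weight* $k-1$. Weight is additive under cutting along a diagonal, so the weights of the cells sum to $n-1$. In particular, a dissection has at most $n-2$ diagonals.

A *landscape* is a dissection with a real height assigned to each cell, such that the cell on the left of each diagonal is strictly lower than the cell on its right.

For $B\subset\mathbb Z/n$ with $|B|\ge2$, let $P_B$ be the convex hull of $\{i,i':i\in B\}$. For $p\in NC_n$, the polygons $P_B$ of the nonsingleton blocks of $p$ are pairwise disjoint. Let $R(p)$ be their union.

**Lemma 2.** *Filtrations $x$ correspond bijectively to landscapes, in such a way that $R(x_s)$ is the union of the cells of height at most $s$. Under this correspondence:*

* *(a) The heights of $x$ are the heights of its cells, each repeated according to its weight.*
* *(b) The merging time $x(i,j)$ is the greatest height of a cell whose interior meets the segment $[i,j]$.*
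* *(c) If the vertex $i'$ is free, then $i$ follows $i+1$. If the vertex $i$ is free, then $i$ follows $i-1$.*

*Proof.* Let $x$ be a filtration. Any two of the polygons $P_B$ arising from the partitions $x_s$ are nested or disjoint, so their sides define a dissection. Give each cell the least $s$ for which it lies in $R(x_s)$.

Counterclockwise, the sides of $P_B$ that run from black to white are the sides $ii'$ of $P$. So $P_B$ lies on the left of every diagonal bounding it. If $B$ is a block of $x_s$, then by disjointness the cell on the right of such a diagonal is not in $R(x_s)$. Thus we have a landscape.

Conversely, take a landscape and a number $s$. Keep only the diagonals with height at most $s$ on the left and greater than $s$ on the right. The region of height at most $s$ is then a union of cells $Q$ of this coarser dissection, each lying on the left of all its bounding diagonals. So the side of $Q$ leaving a black vertex $i$ counterclockwise is not a diagonal, and must be $ii'$. Hence $Q=P_B$ for some $B$.

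If two such cells shared a vertex, they would share a side $ii'$ of $P$, which is impossible. So they are disjoint, and their union is $R(x_s)$ for a unique $x_s\in NC_n$. This defines a filtration, and the two constructions are mutually inverse.

Statement (a) holds because $R(p)$ has total weight $\operatorname{rk}p$. Statement (b) holds because $i$ and $j$ lie in one block of $p$ exactly when $[i,j]\subset R(p)$. For (c), let $B$ be a nonsingleton block containing $i$. If $i+1\notin B$, then the side of $P_B$ leaving $i'$ is a diagonal. If $i-1\notin B$, then the side arriving at $i$ is a diagonal. ∎

For a cell $Q$, let $B_Q$ be its cyclically ordered set of black vertices. Let $C(Q)\cong C_{|B_Q|}$ be the space of filtrations on $B_Q$. By Lemma 2, this is also the space of landscapes on $Q$.

**Lemma 3.** *Let $x\in C_n$, and let $Q$ range over the cells of $x$. The restriction map*
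$$y\mapsto (y|_{B_Q})_Q$$
*is an isometry from a small ball about $x$ onto a ball in $\prod_Q C(Q)$. For $y$ near $x$, the heights of $y$ are the heights of the $y|_{B_Q}$ taken together.*

*Proof.* For a dissection $\Delta$ into quadrilaterals, let $\sigma_\Delta$ be the set of landscapes whose diagonals belong to $\Delta$. With the heights of the $n-1$ quadrilaterals as coordinates, this is a convex cone in $\mathbb R^{n-1}$. The possible orderings of the coordinates cut it into chambers, which by Lemma 2(a) inherit their usual metric. So $C_n$ can equally be obtained by gluing the Euclidean cones $\sigma_\Delta$.

Choose $\varepsilon>0$ so that the height of $x$ jumps by more than $2\varepsilon$ across each of its diagonals. Let $U$ be the open set of landscapes whose height differs from that of $x$ by less than $\varepsilon$ throughout $P$ (away from the diagonals). Every $y\in U$ has all the diagonals of $x$. So $y$ amounts to an arbitrary choice, for each $Q$, of a landscape on $Q$ with heights within $\varepsilon$ of the height of $Q$. By Lemma 2(b), this is the landscape of $y|_{B_Q}$.

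Thus restriction is a bijection from $U$ onto an open set $V\subset\prod_Q C(Q)$. A cone $\sigma_\Delta$ meets $U$ exactly when $\Delta$ is assembled from dissections $\Delta_Q$ of the cells. In that case restriction maps $U\cap\sigma_\Delta$ onto $V\cap\prod_Q\sigma_{\Delta_Q}$ and preserves the coordinates. It therefore preserves heights and lengths of paths, and the lemma follows. ∎

## 5. A maximum principle

Call a point of $C_n$ *tame* if all its cells are quadrilaterals or hexagons.

**Lemma 4.** *Let $\gamma,\eta:[0,1]\to C_n$ be geodesics with the same endpoints, both consisting of tame points. Then $\gamma=\eta$.*

*Proof.* Write $\gamma^t$ for the point of $\gamma$ at time $t$, and fix $t_0$. By Lemma 3 and (F3), near $t_0$ the path $\gamma$ is a product of geodesics, one in $C(Q)$ for each cell $Q$ of $\gamma^{t_0}$. We select edges on the vertex set $\mathbb Z/n$ as follows.

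* If $B_Q=\{i,j\}$, then $C(Q)$ is a line with coordinate $z(i,j)$. Select the edge $ij$.
* If $|B_Q|=3$, then the geodesic in $C(Q)$ lies in two of the three half-planes. Label $B_Q=\{i,j,k\}$ so that these are
$$\{z(i,j)\le z(j,k)=z(i,k)\}\quad\text{and}\quad\{z(j,k)\le z(i,j)=z(i,k)\}.$$
Their union is a Euclidean plane. Its Cartesian coordinates $z(i,j)$ and $z(j,k)$ are the two heights of $z$, in some order. Select the edges $ij$ and $jk$.

We have selected $n-1$ edges. They form a connected graph, because adjacent cells share a black vertex. So they form a spanning tree $T$. For $t$ near $t_0$, the merging times $\gamma^t(e)$, $e\in T$, are affine functions of $t$. By Lemma 3 they are the heights of $\gamma^t$.

Consequently the forest $\{e\in T:\gamma^t(e)\le s\}$ has $\operatorname{rk}\gamma^t_s$ edges, so it has as many components as $\gamma^t_s$ has blocks. Each component lies in a block, so the components are the blocks. In other words,
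$$\gamma^t(i,j)=\max\{\gamma^t(e): e\text{ lies on the path from $i$ to $j$ in }T\}.\tag{1}$$
In particular, each $\gamma^t(i,j)$ is convex in $t$ near $t_0$. By the same argument, so is each $\eta^t(i,j)$.

Now put
$$\delta(t)=\max_{i\ne j}\big(\eta^t(i,j)-\gamma^t(i,j)\big).$$
Take $i\ne j$ and $t$ near $t_0$. By the ultrametric inequality, some edge $e$ on the path from $i$ to $j$ in $T$ has $\eta^t(e)\ge\eta^t(i,j)$. By (1), it also has $\gamma^t(e)\le\gamma^t(i,j)$. So near $t_0$,
$$\delta(t)=\max_{e\in T}\big(\eta^t(e)-\gamma^t(e)\big).$$
Each term is a convex function minus an affine one. Since $t_0$ was arbitrary, $\delta$ is convex on $[0,1]$. It vanishes at both ends, so $\delta\le0$. Exchanging $\gamma$ and $\eta$ shows that all their merging times agree. ∎

## 6. A common free vertex

The next lemma is the only place where the bound on $n$ is used.

**Lemma 5.** *Let $n\le7$, and let $\Delta$ and $\Delta'$ be dissections of $P$. If $\Delta$ has a cell with at least eight sides, then some vertex is free in both.*

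*Proof.* After adding a diagonal to $\Delta$ if necessary, we may assume that it has an octagonal cell. Define the *length* of a side of the octagon as the number of sides of $P$ that it spans. The eight lengths are odd and sum to $2n\le14$.

We can omit one side so that the other seven, read in order, have lengths 1 or 3 and do not contain the consecutive pattern $3,1,3$. Indeed, if at most two lengths exceed 1, omit a longest side. At most one length exceeding 1 remains, and it equals 3. Otherwise there are three 3s and five 1s. Then two of the 3s are separated by a run of at least two 1s, and we omit the third.

Let $A$ be the run of consecutive vertices of $P$ spanned by these seven sides, excluding the two ends of the omitted side. If $m$ of the seven sides have length 3, then $|A|=6+2m$. These $m$ sides cut off quadrilaterals, so they are the only diagonals of $\Delta$ with an end in $A$. Hence:

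1. At least six vertices of $A$ are free in $\Delta$.
2. Of any two adjacent vertices of $A$, at least one is free in $\Delta$, since the pattern $3,1,3$ does not occur.

Suppose that no diagonal of $\Delta'$ has both ends in $A$. As $\Delta'$ has at most $n-2\le5$ diagonals, one of the six vertices in statement 1 is free in $\Delta'$.

Otherwise, choose a diagonal of $\Delta'$ with both ends in $A$, as close together along $A$ as possible. At least two vertices of $A$ lie between its ends. All of these are free in $\Delta'$, because diagonals do not cross. By statement 2, one of them is free in $\Delta$. ∎

## 7. Proof of the theorem

We know that $C_2$ and $C_3$ are CAT(0). Let $4\le n\le7$, and assume that $C_m$ is CAT(0) for all $m<n$. By Section 2, it remains to show that $X_n$ is CAT(1).

Let $v$ be a vertex of $X_n$. Its heights are not all equal, so it has at least two cells, each with fewer than $n$ black vertices. By Lemma 3 and induction, small balls about $v$ in $C_n$ are CAT(0). They are isometric to balls about the origin in $\mathbb R^2\times\operatorname{Cone}(\operatorname{Lk}(v,X_n))$. By scaling and (F1), the link $\operatorname{Lk}(v,X_n)$ is CAT(1).

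Suppose that $X_n$ is not CAT(1). By (F2), it contains an isometrically embedded circle $\Gamma$ of length less than $2\pi$.

*Any two opposite points $x,y$ of $\Gamma$ are joined by two distinct geodesics in $C_n$.* Indeed, each half of $\Gamma$ is a geodesic of length less than $\pi$, so the cone over it is an isometrically embedded convex flat sector. The straight segments from $x$ to $y$ in these two sectors are geodesics. They avoid the apex and project radially onto the two different halves of $\Gamma$.

Radial scaling does not change the dissection of a point. So by Lemma 4, some point of $\Gamma$ is not tame. Take $x$ to be this point and $y$ its opposite. By Lemma 5, $x$ and $y$ have a common free vertex. By Lemma 2(c), there are adjacent $i,j$ such that $i$ follows $j$ in both. By Lemma 1, there is only one geodesic from $x$ to $y$. This contradiction proves the theorem. ∎

**Remark.** Lemmas 1–4 need no bound on $n$, but Lemma 5 fails for $n=8$. Number the vertices of a 16-gon $0,\dots,15$. The diagonals $\{0,9\}$ and $\{1,8\}$ form a dissection with two octagons. The diagonals $\{k,17-k\}$, for $2\le k\le7$, form a second dissection, which uses all the remaining vertices. Eight strands therefore require a further idea.
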